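# Renormalization and Universality for Multitype Catalytic Branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $d$-type branching diffusions on the hierarchical group of order $N$. The branching rates are continuous functions of the local population and may vanish in the absence of a catalyst. We prove that the renormalization map preserves this class of coefficients; for $d=2$ this is a conjecture of Dawson, Greven, den Hollander, Sun and Swart. We then establish the hierarchical mean field limit at every level, including convergence to the interaction chain, which was the open stochastic part of their program. Finally we show that catalytic branching networks are universal: if the coefficients are asymptotic at infinity to those of a network, then that network governs the block averages of high level $k$. For critically recurrent migration this holds however $N$ and $k$ tend to infinity. Uniqueness for the spatial system is not needed.

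## 1. Introduction

This paper concerns the large scale behavior of spatial populations in which each type branches at a rate depending on the local masses of all the types. The limits we obtain are diffusions on $\mathbb R_+^d$, $d\ge2$, of the form
$$dZ_i=c(\theta_i-Z_i)\,dt+\sqrt{2g_i(Z)}\,dB_i,\qquad i=1,\dots,d.\tag{1.1}$$
A special role is played by the diffusion functions
$$g_i^*(x)=x_i\Big(\beta_i+\sum_{j\ne i}\beta_{ij}x_j\Big),\qquad \beta_i,\beta_{ij}\ge0.\tag{1.2}$$
These describe catalytic branching networks. Independent, catalytic, mutually catalytic and hypercyclic branching are examples.

Let $\Omega_N$ be the direct sum of countably many copies of $\mathbb Z/N\mathbb Z$. The $k$-block of $\xi\in\Omega_N$ consists of the $N^k$ sites which agree with $\xi$ outside the first $k$ coordinates. Let $\Pi_k$ denote averaging over $k$-blocks. The spatial system is
$$dX_{\xi,i}=\sum_{k\ge0}c_kN^{-k}\big(Y^{k+1}_{\xi,i}-X_{\xi,i}\big)dt+\sqrt{2g_i(X_\xi)}\,dB_{\xi,i},\qquad X_\xi(0)=\theta\in\mathbb R_+^d,\tag{1.3}$$
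where $Y^k=\Pi_kX$ and the Brownian motions are independent. The constants $c_k$ are positive and grow at most exponentially, and $N$ is large enough that $\sum c_kN^{-k}<\infty$.

The renormalization program of Dawson and Greven [DG1] predicts that, as $N\to\infty$, $Y^k(N^kt)$ solves (1.1) with a new diffusion function $g^{[k]}$. This function is obtained from $g$ by $k$ applications of a nonlinear averaging map. The stochastic part of the program is to prove the prediction, and the analytic part is to study $g^{[k]}$ for large $k$. Both were carried out for one branching type in [DG2] and [BCGH]. With several types, the stochastic part was proved for Fleming–Viot systems [DGV] and for mutually catalytic branching [CDG].

General two-type branching was taken up in [DGHSS]. To define the map one needs uniqueness for (1.1). This was proved for Hölder coefficients in [DP] and [K], and for continuous coefficients by Bass and Perkins [BP]; see [XX] for recent pathwise results. To iterate the map one must also know that the renormalized coefficients again satisfy the hypotheses of [BP] at the boundary. That is Conjecture 2.7 of [DGHSS], and the results there on the iterates are conditional on it. The stochastic part and the case of three or more types were also left open. We know of no later solution of these problems.

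Put $V=\{1,\dots,d\}$. As in [BP], fix a set $R\subset V$ of reactants and, for each $i\in R$, a catalyst $\kappa(i)\ne i$. Let $m_i(x)=x_ix_{\kappa(i)}$ for $i\in R$ and $m_i(x)=x_i$ otherwise. Set
$$h(x)=1+\sum_ix_i+\sum_{i<j}x_ix_j,\qquad \bar g=\sum_ig_i.$$

**Hypothesis 1.1.**

(i) $g_i=\gamma_im_i$, where $\gamma_i:\mathbb R_+^d\to(0,\infty)$ is continuous.

(ii) For each $a>0$ there is a $C_a$ such that $\bar g(x)\le C_ah(x)+a|x|^2$.

(iii) If $d\ge3$, then $\gamma_i$ is bounded for $i\in R$.

Write $\mathcal H$ for the class of such $g$. For $d=2$, the union of these classes over the choices of $R$ is exactly the class $\mathcal H_{0^+}$ of [DGHSS].

**Definition 1.2.** Let $L_\theta^{c,g}f=\sum_i[c(\theta_i-x_i)f_i+g_if_{ii}]$, where subscripts on $f$ denote derivatives. An *equilibrium* is a probability $\Gamma$ on $\mathbb R^d_+$ with $\Gamma(L_\theta^{c,g}f)=0$ for all $f\in C_c^2(\mathbb R_+^d)$. A *solution of* (1.3) is a weak solution with continuous nonnegative coordinates such that $\sup_{\xi,\,t\le T}\mathbb E|X_\xi(t)|^4<\infty$ for every $T$.

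Solutions of (1.3) exist by the usual finite-dimensional approximation [SS]. Our results hold for any choice of solutions.

**Theorem 1.3.** *Let $g\in\mathcal H$ and $c>0$. For each $\theta\in\mathbb R_+^d$ there is exactly one equilibrium $\Gamma_\theta^{c,g}$, and the function $F_cg(\theta)=\Gamma_\theta^{c,g}(g)$ belongs to $\mathcal H$.*

For $d=2$ this proves Conjecture 2.7 of [DGHSS]. We may now define
$$g^{[0]}=g,\qquad g^{[k+1]}=F_{c_k}g^{[k]}.$$
Let $L^{[k]}_\theta$ and $\Gamma_\theta^{[k]}$ be the generator and the equilibrium for $(c_k,g^{[k]})$. The next theorem is the stochastic part of the program.

**Theorem 1.4.** *Let $g\in\mathcal H$ and $k\ge0$, and let $N\to\infty$.*

*(a) $Y_0^k(N^k\,\cdot)$ converges weakly in $C(\mathbb R_+,\mathbb R^d_+)$ to the unique diffusion $Z^k$ with generator $L_\theta^{[k]}$ started at $\theta$.*

*(b) For $s>0$, $(Y_0^k,\dots,Y_0^0)(sN^k)$ converges weakly to the Markov chain $(\zeta_k,\dots,\zeta_0)$ in which $\zeta_k$ has the law of $Z^k(s)$, and $\zeta_l$ given $\zeta_{l+1}$ has law $\Gamma^{[l]}_{\zeta_{l+1}}$.*

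For universality we assume that, for some $g^*$ of the form (1.2),
$$|g(x)-g^*(x)|=o(h(x))\qquad\text{as }|x|\to\infty.\tag{1.4}$$

**Theorem 1.5.** *If $g\in\mathcal H$ satisfies (1.4) and $\sum_k1/c_k=\infty$, then $\sup_x|g^{[n]}(x)-g^*(x)|/h(x)\to0$.*

For $d=2$, [DGHSS] proves attraction under different hypotheses, which compare $g$ with a fixed point. Theorem 1.3 makes that result unconditional. Theorem 1.5 needs no lower bound on $g$.

Theorems 1.4 and 1.5 take $N\to\infty$ before $k\to\infty$, so they do not describe the largest scales of a system with a given large $N$. Our last theorem removes this restriction.

**Theorem 1.6.** *Suppose $g\in\mathcal H$ satisfies (1.4) and $c_k\to c\in(0,\infty)$. Along any sequence with $N\to\infty$ and $k\to\infty$, the laws of $Y_0^k(N^k\,\cdot)$ are tight, and each limit point solves (1.1) with diffusion function $g^*$ and $Z(0)=\theta$. If $g^*\in\mathcal H$, or if $d=2$, this solution is unique in law and the laws converge.*

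For example, take $g_i=\gamma_i(x)x_ix_{i+1}$ with cyclic indices, where each $\gamma_i$ is positive and continuous and tends to $1$ at infinity. The large block averages then converge to the standard hypercyclic diffusion.

The main idea for Theorem 1.3 is to write $(F_cg)_i/m_i$ as the mean of $\gamma_i$ under a size-biased equilibrium. The size-biased equilibria solve a triangular system of resolvent equations which remains meaningful when $\theta$ reaches the boundary. Theorem 1.4 uses the occupation measure approach to averaging of Kurtz [Ku], together with a moment bound of order slightly larger than two. For Theorem 1.6 we decompose the products $X_iX_j$ over scales and show that the scales below $k$ contribute little, uniformly in $k$.

We do not prove uniqueness for (1.3), or for the cyclic model on the line in [FX]. Nor do we classify the fixed points of $F_c$ without a condition at infinity; see Section 8.

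## 2. Structure of the proof

Constants $C$ may change from line to line, and $\|\cdot\|_p$ is the $L^p(\mathbb P)$ norm. For $Gf=\sum_i(b_if_i+g_if_{ii})$, a *solution for $G$* is a continuous $\mathbb R^d_+$-valued process solving the martingale problem for $G$ on $C_c^2$. Let
$$S=\{x\in\mathbb R_+^d:x_i+x_{\kappa(i)}>0\text{ for all }i\in R\}.$$
We quote two results. In both, $b$ is continuous and $g$ satisfies Hypothesis 1.1(i).

**Theorem 2.1** ([BP, Lemma 1.3 and Theorem 1.4]). *Suppose $|b(x)|\le C(1+|x|)$ and $b_i>0$ on $\{x_i=0\}$. Then every solution for $G$ lies in $S$ at all positive times, and each initial law on $S$ gives exactly one solution in law.*

**Theorem 2.2** ([EK, Theorem 4.9.17] for (a); [KS], [BB] for (b)). *Suppose $b_i\ge0$ on $\{x_i=0\}$ and $G(1+|x|^2)\le C(1+|x|^2)$. Let $\mu,\nu$ be probabilities and let $\lambda>0$.*

*(a) If $\mu(Gf)=0$ for all $f\in C_c^2$, then $\mu$ is the marginal law of a stationary solution.*

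*(b) If $\mu(\lambda f-Gf)=\lambda\nu(f)$ for all $f\in C_c^2$, then there is a solution $Z$ with initial law $\nu$ such that $\mu=\lambda\int_0^\infty e^{-\lambda t}\,\mathbb P(Z_t\in\cdot)\,dt$.*

The growth condition serves only to exclude explosion. In regions of uniform ellipticity we also use the support theorem, the Krylov–Safonov hitting estimate and the parabolic Harnack inequality; see [Ba] and [KrS].

Our Lyapunov function is $W=|x|^2+Ah$, where $A\ge1$. Since $W_{ii}=2$ and $|\nabla W|^2\le CA^2W$, there is a $p=p(A)\in(1,2)$ such that
$$(W^p)_{ii}\le3W^{p-1}.\tag{2.1}$$
By Hypothesis 1.1(ii), for each $\delta>0$,
$$\bar g\le\delta W\quad\text{if $A$ is large enough.}\tag{2.2}$$
It is important that the constant in (2.1) does not depend on $A$.

Until the end of Section 4 we fix $c$ and $g\in\mathcal H$ and drop them from the notation.

**Proposition 2.3.** *There is a $p>1$ such that the following hold for all $\theta\in\mathbb R^d_+$.*

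*(a) There is a unique equilibrium $\Gamma_\theta$. It is weakly continuous in $\theta$, and $\Gamma_\theta(|x|^{2p})$ is locally bounded. Moreover $\Gamma_\theta(L_\theta f)=0$ whenever $f\in C^2$ and $|\nabla^2f|\le C(1+|x|)^{2p-2}$.*

*(b) $\Gamma_\theta$-a.s., $x_l=\theta_l$ if $m_l(\theta)=0$, and $x_l>0$ otherwise.*

*(c) If $(Z_t)_{t\le0}$ is a solution for $L_\theta$ and $\liminf_{n\to\infty}\mathbb E|Z_{-n}|^2<\infty$, then $Z_0$ has law $\Gamma_\theta$.*

*(d) There is exactly one solution in law for $L_\theta$ started at $\theta$.*

For $d=2$, uniqueness and continuity of the equilibrium are in [DGHSS]. Part (a) gives, for $i\ne j$,
$$\Gamma_\theta(x_i)=\theta_i,\qquad\Gamma_\theta(x_ix_j)=\theta_i\theta_j,\qquad\Gamma_\theta(x_i^2)=\theta_i^2+\Gamma_\theta(g_i)/c.\tag{2.3}$$
For $\phi\in C^2$ with $\phi''$ bounded it gives
$$\Gamma_\theta\big(g_i\,\phi''(x_i)\big)=c\,\Gamma_\theta\big((x_i-\theta_i)\phi'(x_i)\big).\tag{2.4}$$

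For $I\subset V$ with $|I|\le2$, write $x_I=\prod_{i\in I}x_i$. If $\theta$ is interior, that is $\theta\in(0,\infty)^d$, then
$$\Gamma_\theta^I(dx)=\theta_I^{-1}x_I\,\Gamma_\theta(dx)$$
is a probability by (2.3).

**Proposition 2.4.** *For each $\theta\in\mathbb R_+^d$, the measures $\Gamma^I_{\theta'}$ converge weakly to a probability $\Gamma_\theta^I$ as $\theta'\to\theta$ through interior points.*

**Proposition 2.5.** *As $r\to\infty$, $\Gamma_\theta(g_i;|x|>r)/m_i(\theta)\to0$ uniformly over bounded sets of interior points $\theta$.*

**Proof of Theorem 1.3.** By Proposition 2.3(a), $F_cg$ is well defined and continuous. Choose $I$ so that $x_I=m_i$. For interior $\theta$,
$$(F_cg)_i(\theta)=m_i(\theta)\,\Gamma_\theta^I(\gamma_i).\tag{2.5}$$
Proposition 2.5 says that $\gamma_i$ is uniformly integrable under these measures, locally in $\theta$. By Proposition 2.4, $\Gamma^I_\theta(\gamma_i)$ therefore has a finite, strictly positive limit at every point of $\mathbb R_+^d$. Hence it extends continuously, and (2.5) holds everywhere. This verifies Hypothesis 1.1(i) and (iii). By (2.3),
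$$\Gamma_\theta(\bar g)\le C_ah(\theta)+a|\theta|^2+(a/c)\Gamma_\theta(\bar g),$$
which gives (ii). $\square$

Proposition 2.3 is proved in Section 3, and Propositions 2.4 and 2.5 in Section 4. Sections 5, 6 and 7 treat Theorems 1.4, 1.5 and 1.6 in turn. Section 8 explains the need for a condition such as (1.4).

## 3. The equilibria

Hypothesis 1.1(iii) is not used in this section.

**Lemma 3.1.** *Let $z$ be a nonnegative continuous semimartingale with $dz=b\,dt+dM$ and $d\langle M\rangle\le Kz\,dt$, where $K$ is a locally bounded process. Then $\int_0^t1_{(z=0)}b\,ds=0$ for all $t$.*

**Proof.** The local times of $z$ satisfy
$$\int_0^\infty a^{-1}\ell_t^a\,da=\int_0^t1_{(z>0)}z^{-1}d\langle M\rangle<\infty.$$
By right continuity in $a$, $\ell^0_t=0$. Tanaka's formula gives $\int_0^t1_{(z=0)}dz=0$, and the martingale part of this integral vanishes. $\square$

**Proof of Proposition 2.3.** *Step 1: moments.* Take $\delta=c/6$ in (2.2). Since $(\theta-x)\cdot\nabla W\le C-W$, we have
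$$L_\theta W\le C-\tfrac c2W,\qquad L_\theta W^p\le C-\tfrac c4W^p,\tag{3.1}$$
with $C$ locally bounded in $\theta$. Let $\phi_n$ be smooth, concave and nondecreasing, equal to the identity on $[0,n]$ and eventually constant. For any equilibrium $\Gamma$,
$$0=\Gamma(L_\theta\phi_n(W^p))\le\Gamma\big(\phi_n'(W^p)(C-\tfrac c4W^p)\big).$$
Hence $\Gamma(W^p)\le4C/c$. For $f$ as in (a) and a smooth cutoff $\chi$, we have $|L_\theta(f\chi(\cdot/n))|\le CW^p$. Dominated convergence gives $\Gamma(L_\theta f)=0$.

*Step 2: interior $\theta$.* Theorem 2.1 gives (d), and a strong Markov process on $S$ with semigroup $P_t$. By Lemma 3.1, every solution spends zero time on $\partial\mathbb R_+^d$, wherever it starts.

Fix an open ball $\mathcal B$, with center $z$, whose double has closure in $(0,\infty)^d$. Let $\tau$ be its hitting time. We claim that for each $r$,
$$\inf\{\mathbb P_x(\tau<1):x\in S,\ |x|\le r\}>0.\tag{3.2}$$
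If not, take starting points along which the probability tends to zero. The corresponding laws are tight. A limit point is a solution for $L_\theta$, and it has $\mathbb P(\tau<1)=0$ because this event is open. But it is in the open orthant at almost every time, so the support theorem gives a contradiction.

For bounded continuous $f\ge0$, the parabolic Harnack inequality gives $P_tf(y)\ge\eta P_1f(z)$ for $y\in\bar{\mathcal B}$ and $2\le t\le3$. Together with (3.2), this yields
$$P_3(x,\cdot)\ge\eta_rP_1(z,\cdot),\qquad x\in S,\ |x|\le r.$$
Also $P_3W\le e^{-3c/2}W+C$ by (3.1). Harris' theorem [HM] shows that $P_3$ has a unique invariant law $\Gamma_\theta$, which is then invariant for every $P_t$, and that
$$\|P_t(x,\cdot)-\Gamma_\theta\|_{TV}\le Ce^{-\eta' t}W(x),\qquad x\in S,$$
for some $\eta'>0$. This proves (c), since $Z_{-n}\in S$ a.s. The law $\Gamma_\theta$ is an equilibrium and does not charge the boundary, which is (b). By Theorem 2.2(a), Step 1 and (c), there is no other equilibrium.

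*Step 3: general $\theta$.* Consider a solution as in (c) or (d). If $\theta_l=0$, then $e^{ct}Z_l(t)$ is a nonnegative supermartingale, and the assumption in (c) or (d) forces $Z_l\equiv0$. If $\theta_{\kappa(l)}=0$, it follows that $e^{ct}(Z_l(t)-\theta_l)$ is constant, and hence zero. Thus $Z_l\equiv\theta_l$ whenever $m_l(\theta)=0$.

Delete these coordinates. If the catalyst of a remaining type is deleted, its constant value is positive, and we absorb it into $\gamma$. The reduced system satisfies Hypothesis 1.1(i) and (ii) and has an interior $\theta$, so Step 2 applies to it.

Finally, if $\theta'\to\theta$, the laws $\Gamma_{\theta'}$ are tight by Step 1, and their limit points are equilibria for $\theta$. This gives continuity. $\square$

## 4. Proofs of Propositions 2.4 and 2.5

For $|I|\le2$ let
$$L^I_\theta f=L_\theta f+\sum_{i\in I}\frac{2g_i}{x_i}f_i.$$
This operator has continuous coefficients on $\mathbb R^d_+$. The product rule gives
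$$L_\theta(x_If)=x_I(L^I_\theta-c|I|)f+c\sum_{i\in I}\theta_ix_{I\setminus i}f.$$
Therefore, for interior $\theta$ and $f\in C^2_c$,
$$\Gamma^I_\theta\big(c|I|f-L^I_\theta f\big)=c\sum_{i\in I}\Gamma_\theta^{I\setminus i}(f).\tag{4.1}$$
The identity also holds for constant $f$.

Fix $r_0\ge1$. For $|\theta|\le r_0$ we have $L_\theta^I(1+|x|^2)\le C(1+|x|^2)$. We can thus choose $0<\epsilon\le p-1$ so that $\rho=(1+|x|^2)^\epsilon$ satisfies $L^I_\theta\rho\le\frac c2\rho$. By concavity, $L^I_\theta\phi_n(\rho)\le\frac c2\phi_n(\rho)$. Put $f=\phi_n(\rho)$ in (4.1), let $n\to\infty$, and use induction on $|I|$. This gives
$$\sup\{\Gamma^I_\theta(\rho):\theta\text{ interior},\ |\theta|\le r_0\}<\infty.\tag{4.2}$$

So the size-biased laws are tight. To identify their limits we must start the diffusion for $L^I_\theta$ at points which may lie outside $S$, where Theorem 2.1 does not apply.

Fix $\theta\in\mathbb R_+^d$ and let $V_0=\{l:\theta_l=0\}$. Let $D(I)$ be the largest set $D\subset V_0$ such that every $l\in D\cap I$ is a reactant with $\kappa(l)\in D$. Put
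$$\bar D(I)=D(I)\cup\{l\in R:\kappa(l)\in D(I)\},$$
$$S(I)=\{x:\ x_l=\theta_l\text{ for }l\in\bar D(I),\ x_l>0\text{ for }l\notin\bar D(I)\}.$$
We have $V_0\setminus I\subset D(I)\subset D(J)$ for $J\subset I$. By maximality, $\theta_l>0$ for $l\in\bar D(I)\setminus D(I)$.

**Lemma 4.1.** *Let $J\subset I$ and $z\in S(J)$. Every solution $Z$ for $L_\theta^I$ started at $z$ lies in $S(I)$ at almost every time. For $\lambda>0$ and bounded continuous $f$, the value of $\mathbb E\int_0^\infty e^{-\lambda t}f(Z_t)\,dt$ is the same for all such solutions.*

**Proof.** Write $b$ for the drift of $L^I_\theta$.

*Step 1: constant coordinates.* We have $z_l=\theta_l$ on $\bar D(I)\subset\bar D(J)$. On bounded sets, $\sum_{l\in D(I)}b_l\le C\sum_{l\in D(I)}x_l$. Stopping and Gronwall's inequality show that $Z_l\equiv0$ for $l\in D(I)$. A coordinate in $\bar D(I)\setminus D(I)$ then has no noise and has drift $c(\theta_l-Z_l)$, so it stays at $\theta_l$.

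Delete the coordinates in $\bar D(I)$ as in Section 3, and keep the same notation for the reduced system. Then $S(I)$ is the open orthant, and the definitions give:

- (P1) $V_1:=\{l:z_l=0\}\subset V_0\subset I$;
- (P2) $V_0$ contains no cycle of $\kappa$;
- (P3) if $\kappa(l)\in V_1$, then $z_l=\theta_l$.

*Step 2: reduction to the behavior near $z$.* On $\{x_l=0\}$ we have $b_l\ge c\theta_l$. If $l\in V_0$, then $b_l$ equals $2\gamma_l$ or $2\gamma_lx_{\kappa(l)}$ there. By Lemma 3.1 and induction along $\kappa$, which (P2) permits, every solution spends zero time on the boundary. This is the first assertion.

Let $O=\{x\in S:x_l>0\text{ for }l\in V_0\}$. For $l\in I$,
$$L^I_\theta(1/x_l)=-c(\theta_l-x_l)/x_l^2\le c/x_l,$$
so $Z_l$ cannot reach zero from a positive value. On $\{|x|<n,\ x_l>1/n\text{ for }l\in V_0\}$, the drift agrees with one satisfying the assumptions of Theorem 2.1. By localization [SV], the martingale problem is well posed from points of $O$, and its solutions remain in $O$.

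Put $u(x)=\mathbb E_x\int_0^\infty e^{-\lambda t}f(Z_t)\,dt$ for $x\in O$. For a solution started at $z$, choose $t_n\downarrow0$ with $Z_{t_n}\in O$ a.s. The expectation in the lemma equals $\lim_n\mathbb E\,u(Z_{t_n})$. It therefore suffices to show that $u(x)$ has a limit as $x\to z$ in $O$.

*Step 3: scaling.* We adapt the oscillation argument of [BP, Section 6]. Define
$$w_l=\begin{cases}1+v_l,&l\in V_1,\\ (1+v_l)/2,&l\notin V_1,\end{cases}\qquad v_l=\begin{cases}w_{\kappa(l)},&l\in R,\ \kappa(l)\in V_1,\\0,&\text{otherwise.}\end{cases}$$
This recursion terminates by (P2). Use the coordinates $y_l=\varepsilon^{-w_l}(x_l-z_l)$ and measure time in units of $\varepsilon$. The coefficients become $\varepsilon^{1-2w_l}g_l$ and $\varepsilon^{1-w_l}b_l$.

Let $\hat y_l=y_{\kappa(l)}$ if $v_l>0$, and $\hat y_l=1$ otherwise. As $\varepsilon\to0$, the coefficients converge locally uniformly to those of
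$$L^0=\sum_{l\in V_1}\sigma_l\hat y_l\,(y_l\partial_l^2+2\partial_l)+\sum_{l\notin V_1}\sigma_l\hat y_l\,\partial_l^2,$$
for some constants $\sigma_l>0$. Indeed, if $l\in V_1$ or $v_l>0$, then $z_l=\theta_l$ by (P1) and (P3), and the linear drift becomes $-c\varepsilon y_l$. For the other $l$ it is $O(\varepsilon^{1/2})$. For $l\in I\setminus V_1$, the additional drift becomes $O(\varepsilon^{(1+v_l)/2})$.

Solutions for $L^0$ on $\mathbb R_+^{V_1}\times\mathbb R^{V\setminus V_1}$ do not explode, since $L^0(1+|y|^2)\le C(1+|y|^2)$. They spend zero time on the boundary, as in Step 2.

Let $Q_r=\{\max_l|y_l|\le r\}$. Fix a ball $\mathcal B$ whose double has closure in $Q_1\cap\{y_l>0,\ l\in V_1\}$. There are $r>1$ and $\eta_1>0$ such that, for small $\varepsilon$ and any starting point in $Q_1\cap O$, the rescaled process hits $\mathcal B$ before time $1$ and before leaving $Q_r$ with probability at least $\eta_1$. Otherwise, as in (3.2), a weak limit would be a solution for $L^0$ contradicting the support theorem.

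From $\bar{\mathcal B}$ apply the Krylov–Safonov hitting estimate in the doubled ball. For any compact $K\subset\mathcal B$ with $|K|\ge|\mathcal B|/3$, we obtain a stopping time $\tau$ with the following properties. The process stays in $Q_r$ up to $\tau$, it is in $K$ at time $\tau$ with probability at least $\eta$, and $\mathbb E\tau\le C\varepsilon$ in the original time. Here $\eta>0$ does not depend on $\varepsilon$ or $K$. By the strong Markov property,
$$|u(x)-\mathbb E_xu(Z_\tau)|\le C\varepsilon.$$

Choose $K$ first where $u$ is at most its median on $\mathcal B$, and then where it is at least its median. Let $\omega(\varepsilon)$ be the oscillation of $u$ on $\{x\in O:|x_l-z_l|\le\varepsilon^{w_l}\text{ for all }l\}$. Since $w_l\ge1/2$, we conclude that
$$\omega(\varepsilon)\le(1-\eta)\,\omega(r^2\varepsilon)+C\varepsilon.$$
As $\omega$ is bounded and monotone, $\omega(0+)=0$. $\square$

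**Proof of Proposition 2.4.** We show by induction on $|I|$ that the limit exists and is carried by $S(I)$. For $I=\emptyset$ this is Proposition 2.3(a) and (b).

Let $I\ne\emptyset$. The laws $\Gamma^I_{\theta'}$ are tight by (4.2); let $\mu$ be a limit point. By (4.1) and the induction hypothesis, $\mu$ satisfies the assumption of Theorem 2.2(b) with
$$G=L^I_\theta,\qquad\lambda=c|I|,\qquad\nu=|I|^{-1}\sum_{i\in I}\Gamma_\theta^{I\setminus i}.$$
Condition the resulting solution on its starting point, which lies in one of the sets $S(I\setminus i)$. Lemma 4.1 shows that $\mu$ is uniquely determined and is carried by $S(I)$. $\square$

**Proof of Proposition 2.5.** If $d\ge3$ and $i\in R$, the result follows from (4.2) and Hypothesis 1.1(iii). So take $i=1$, and assume that $1\notin R$ or $d=2$.

Let $\theta$ be interior with $|\theta|\le r_0$. Write $\Gamma=\Gamma_\theta$, $m=m_1(\theta)$ and $s=\sum_{j>1}x_j$. In both cases $\theta_1\Gamma(s)\le Cm$. Hence (4.2) gives
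$$\Gamma\big((m_1+x_1s)\rho\big)\le Cm.\tag{4.3}$$
In both cases we also have $\bar g\le C_nm_1$ on $\{x_1\ge1,\ |x|\le n\}$.

Put $\ell=(x_1-s-r_0)^+$ and $q=2+2\epsilon$. If $x_1\ge2r_0$, then
$$x_1\le4\ell\quad\text{or}\quad x_1\le4s.\tag{4.4}$$
On $\{\ell>0\}$ we have $x_1\ge1\vee s$, so $h\le C(x_1+x_1s)$ and $|x|\le2x_1$. Use Hypothesis 1.1(ii) and (4.4) for large $x_1$, and $\bar g\le C_nm_1$ for bounded $x_1$. For every $a>0$ this gives
$$\bar g\le a\ell^2+C(m_1+x_1s)\quad\text{on }\{\ell>0\}.$$
Taking $a$ small, we obtain
$$L_\theta\ell^q\le-cq\ell^q+q(q-1)\ell^{q-2}\bar g\le-c\ell^q+C(m_1+x_1s)\rho.$$
Since $q\le2p$, we have $\Gamma(L_\theta\ell^q)=0$, and so $\Gamma(\ell^q)\le Cm$. By (4.3) and (4.4), $\Gamma(x_1^q;x_1\ge2r_0)\le Cm$.

Apply (2.4) with $\phi'(0)=0$ and $1_{[2r,\infty)}\le\phi''\le1_{[r,\infty)}$. For $r\ge2r_0$,
$$\Gamma(g_1;x_1\ge2r)\le c\,\Gamma(x_1^2;x_1\ge r)\le Cmr^{-2\epsilon}.\tag{4.5}$$

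It remains to treat large $s$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. For $n\ge2r_0$ we have $|L_\theta\psi(s/n)|\le C(1+x_1^2/n^2)1_{(s\ge n)}$. The equilibrium identity for $(1-e^{-x_1})\psi(s/n)$ yields
$$\Gamma(g_1e^{-x_1};s\ge2n)\le c\theta_1\Gamma(s\ge n)+C\Gamma(x_1;s\ge n)+Cn^{-2}\Gamma(x_1^2;x_1\ge n)\le Cm/n.$$
Combining this with (4.5),
$$\Gamma(g_1;\ x_1\ge2r\text{ or }s\ge2n)\le Cm\,(r^{-2\epsilon}+e^{2r}/n).$$
Choose $r$ large, and then $n$. $\square$

## 5. Proof of Theorem 1.4

Let $\lambda_l=\sum_{m\ge l}c_mN^{-m}$, and let $\Lambda_m$ be the $m$-block of $0$. The migration generator $\mathcal Q=\sum_mc_mN^{-m}(\Pi_{m+1}-1)$ acts as $-\lambda_l$ on the range of the orthogonal projection $\Pi_l-\Pi_{l+1}$. Thus
$$e^{t\mathcal Q}\Pi_l=\sum_{m\ge l}e^{-\lambda_mt}(\Pi_m-\Pi_{m+1}).\tag{5.1}$$
Its kernel $p^l_t$ is a probability on $\Omega_N$, and
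$$p_t^l\le\sum_{m\ge l}e^{-\lambda_mt}N^{-m}1_{\Lambda_m},\qquad\sum_\eta p^l_t(\eta)^2=\sum_{m\ge l}e^{-2\lambda_mt}(N^{-m}-N^{-m-1}).\tag{5.2}$$

For fixed $\xi,l,t$, the process
$$U_s=\sum_\eta p^l_{t-s}(\eta-\xi)X_\eta(s),\qquad0\le s\le t,\tag{5.3}$$
is a nonnegative martingale from $\theta$ to $Y_\xi^l(t)$. Its components are orthogonal, with $d\langle U_i\rangle_s=2\sum_\eta p^l_{t-s}(\eta-\xi)^2g_i(X_\eta(s))\,ds$. In particular, $\mathbb E\,h(X_\xi(t))=h(\theta)$.

**Lemma 5.1.** *If $A$ and $p$ satisfy (2.1), then*
$$\|W(Y^l_\xi(t))\|_p\le W(\theta)+9\,\Big\|\int_0^t\sum_\eta p^l_{t-s}(\eta-\xi)^2\,\bar g(X_\eta(s))\,ds\Big\|_p.$$

**Proof.** Call the left side $w$ and the integral $H$. The process $W(U)$ is a submartingale, so $W(\theta)\le w<\infty$. Itô's formula, (2.1), and the inequalities of Hölder and Doob give
$$w^p\le W(\theta)^p+3\,\mathbb E\big[H\sup_sW(U_s)^{p-1}\big]\le W(\theta)w^{p-1}+3\Big(\frac p{p-1}\Big)^{p-1}w^{p-1}\|H\|_p.$$
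Finally, $(p/(p-1))^{p-1}\le e$. $\square$

Fix $k$ and $T$. All times in the rest of this section lie in $[0,TN^k]$. By (5.2),
$$\int_0^{TN^k}\sum_\eta p_s^0(\eta)^2ds\le T+\sum_{m\le k}1/c_m=:K_0.$$
Take $\delta=1/(18K_0)$ in (2.2). Lemma 5.1 and Minkowski's inequality give $\sup_{\xi,t}\|W(X_\xi(t))\|_p\le2W(\theta)$. By Jensen's inequality,
$$\sup_{N,l,\xi,t}\mathbb E|Y^l_\xi(t)|^{2p}<\infty.\tag{5.4}$$

Averaging (1.3) over a block gives
$$dY^l_\xi=\sum_{m\ge l}c_mN^{-m}(Y_\xi^{m+1}-Y_\xi^l)\,dt+dM^l_\xi,\qquad d\langle M^l_{\xi,i},M^l_{\xi,j}\rangle=2\delta_{ij}N^{-l}\,\Pi_l[g_i(X)](\xi)\,dt.\tag{5.5}$$
For $l\le k+1$ and large $N$, Burkholder's inequality now shows that
$$\mathbb E|Y^l_\xi(t+N^lv)-Y^l_\xi(t)|^{2p}\le C(v^p+v^{2p}).\tag{5.6}$$
Since $p>1$, the processes $Y^l_\xi(t+N^l\cdot)$ are tight.

Call a quantity *negligible* if its $L^1$ norm tends to zero as $N\to\infty$, uniformly over the sites and times involved. Put
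$$\mathcal E^l_\xi(t)=\Pi_l[g(X(t))](\xi)-g^{[l]}(Y_\xi^l(t)).$$

**Lemma 5.2.** *Let $0\le l\le k$, $v>0$ and $f\in C_c^2$.*

*(a) $\int_0^v\mathcal E_\xi^l(t+N^lu)\,du$ is negligible.*

*(b) Let $Z(u)=Y^l_\xi(t+N^lu)$ and $\Theta=Y_\xi^{l+1}(t')$, where $|t-t'|\le N^{l+1/2}$. Then*
$$f(Z(v))-f(Z(0))-\int_0^vL^{[l]}_\Theta f(Z(u))\,du$$
*differs by a negligible term from the increment of the martingale part of $f(Z)$. That increment has variance at most $Cv$.*

**Proof.** For $l=0$, (a) is trivial. We show that (a) at level $l$ implies (b) at level $l$, and then (a) at level $l+1$ if $l<k$.

Apply Itô's formula using (5.5). The drift terms with $m>l$ are negligible by (5.4). By (5.6) at level $l+1$, we may replace $Y_\xi^{l+1}$ by $\Theta$. The remaining error is
$$\sum_i\int_0^vf_{ii}(Z(u))\,\mathcal E^l_{\xi,i}(t+N^lu)\,du.$$
Freeze $f_{ii}(Z)$ on each interval of a fixed partition of $[0,v]$. The resulting sum is negligible by (a). The error from freezing tends to zero in $L^1$ with the mesh, uniformly in $N$, by (5.4), (5.6) and Hölder's inequality. The variance bound follows from (5.4). This proves (b).

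Now let $n=\lfloor\sqrt N\rfloor$, and set
$$\Theta_N=Y_\xi^{l+1}(t),\qquad\pi_N=\frac1n\int_0^n\delta_{Y^l_\xi(t+N^lu)}\,du.$$
Summing (b) over $n$ unit intervals gives
$$\mathbb E\,\big|\pi_N(L^{[l]}_{\Theta_N}f)\big|\le2\|f\|_\infty/n+Cn^{-1/2}+o(1).$$
By (5.4), $(\Theta_N,\pi_N)$ is tight along any sequence of sites and times. Any limit $(\Theta,\pi)$ satisfies $\pi(L^{[l]}_\Theta f)=0$ for all $f\in C_c^2$, a.s. Since $g^{[l]}\in\mathcal H$ by Theorem 1.3, it follows that $\pi=\Gamma^{[l]}_\Theta$. The uniform integrability in (5.4) then shows that
$$\pi_N(g^{[l]})-g^{[l+1]}(\Theta_N)\quad\text{is negligible.}\tag{5.7}$$

Divide $[t,t+N^{l+1}v]$ into windows of length $nN^l$. The leftover interval makes a negligible contribution. On each window, and in each of the $N$ sub-blocks of an $(l+1)$-block, apply (a) on unit intervals and then (5.7). This replaces the average of $g(X)$ by the value of $g^{[l+1]}(Y^{l+1})$ at the start of the window. By (5.4), (5.6) and continuity, that value may be replaced by its average over the window. Averaging over sub-blocks and windows gives (a) at level $l+1$. $\square$

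**Proof of Theorem 1.4.** For (a), use Lemma 5.2(b) with $l=k$ and $t'=0$, so that $\Theta=\theta$. Every limit point of $Y^k_0(N^k\cdot)$ is a solution for $L_\theta^{[k]}$ started at $\theta$. It is unique by Proposition 2.3(d).

For (b), fix $l<k$ and let $t'=sN^k-N^{l+1/2}$. Put
$$\Xi_N=(Y_0^k,\dots,Y_0^{l+1})(t'),\qquad Z_N(u)=Y_0^l(sN^k+N^lu),\quad-\sqrt N\le u\le0.$$
By (5.6), replacing $t'$ by $sN^k$ changes $\Xi_N$ negligibly. Let $(\Xi,Z)$ be a limit point, and let $\Theta$ be the last entry of $\Xi$.

Since $\Xi_N$ is known at time $t'$, Lemma 5.2(b) shows that, conditionally on $\Xi$, the process $(Z_u)_{u\le0}$ is a solution for $L^{[l]}_\Theta$. By (5.4) and Fatou's lemma, $\liminf_n\mathbb E(|Z_{-n}|^2\mid\Xi)<\infty$ a.s. Proposition 2.3(c) shows that $Z_0$ has conditional law $\Gamma_\Theta^{[l]}$. The result follows from (a) by downward induction on $l$. $\square$

## 6. Proof of Theorem 1.5

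We first observe that $g^*_i$ vanishes wherever $g_i$ does. This is clear on $\{x_i=0\}$. If $i\in R$, apply (1.4) along the rays through $e_i$ and $e_i+e_j$, for $j\ne i,\kappa(i)$. This gives $\beta_i=\beta_{ij}=0$, so $g_i^*$ vanishes on $\{x_{\kappa(i)}=0\}$. By (1.4) and compactness, for each $\varepsilon>0$,
$$|g-g^*|\le\varepsilon h+C_\varepsilon\sum_i(1\wedge g_i).\tag{6.1}$$

Let $(\zeta_n,\dots,\zeta_0)$ be the chain of Theorem 1.4(b), started from $\zeta_n=\theta$. By construction, $g^{[k]}(\zeta_k)$ is a martingale as $k$ decreases. By (2.3), so are $\zeta_k$, $h(\zeta_k)$ and $g^*(\zeta_k)$. Hence
$$|g^{[n]}(\theta)-g^*(\theta)|\le\varepsilon h(\theta)+C_\varepsilon\sum_i\mathbb E[1\wedge g_i(\zeta_0)].\tag{6.2}$$

For $u\ge-r$ we have $u(1-e^{-u})\le C_r(e^{-u}-1+u)$. Thus (2.4), with $\phi(u)=e^{-u}$, gives for $y_i\le r$
$$c_k^{-1}\Gamma^{[k]}_y\big(g^{[k]}_ie^{-x_i}\big)=\Gamma^{[k]}_y\big((x_i-y_i)(e^{-y_i}-e^{-x_i})\big)\le C_r\big(\Gamma_y^{[k]}(e^{-x_i})-e^{-y_i}\big).$$
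The last difference is nonnegative for every $y$. Put $y=\zeta_{k+1}$, take expectations and sum over $k<n$. The right side telescopes to at most $C_r$. On the left, the martingale property lets us replace $g_i^{[k]}(\zeta_k)$ by $g_i(\zeta_0)$. Therefore
$$\Big(\sum_{k<n}c_k^{-1}\Big)\,\mathbb E\big[g_i(\zeta_0);\max_k\zeta_{k,i}\le r\big]\le C_re^r.$$
By the maximal inequality,
$$\mathbb E[1\wedge g_i(\zeta_0)]\le\theta_i/r+C_re^r\Big(\sum_{k<n}c_k^{-1}\Big)^{-1}.$$
Insert this in (6.2) and divide by $h(\theta)$. Then let $n\to\infty$, $r\to\infty$ and $\varepsilon\to0$, in that order. $\square$

## 7. Proof of Theorem 1.6

The exponent in (5.4) decreases to two as $k$ grows, so a different estimate is needed. We now have $\bar g\le Ch$ and $C^{-1}\le N^l\lambda_l\le C$. Fix an integer $T\ge1$. Constants in this section do not depend on $N$ or $k$.

For $l\le k$, an *$l$-cell* is the product of an $l$-block and an interval $[jN^l,(j+1)N^l]\subset[0,TN^k]$, where $j$ is an integer. Let $h_{\mathcal C}$ be the average of $h(X)$ over the cell $\mathcal C$. Define the finite quantities
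$$q_l=\sup_{l\text{-cells }\mathcal C}\|h_{\mathcal C}\|_p,\qquad w_l=\sup_{\xi,\ t\le TN^k}\|W(Y^l_\xi(t))\|_p.$$
The constants $A$ and $p=p(A)$ will be chosen below. Put $\alpha=2-2/p\in(0,1)$.

**Lemma 7.1.** *Let $i\ne j$ and $1\le m\le k$. Let $J\subset[0,TN^k]$ be an interval of length at most $TN^m$ with endpoints in $N^{m-1}\mathbb Z$. On any $m$-block $\Lambda$,*
$$\Big\|N^{-m}\int_J\big(\Pi_m[X_iX_j]-Y_i^mY_j^m\big)\,ds\Big\|_p\le C\sum_{l<m}N^{-\alpha(m-l)}(w_l+q_l).$$

**Proof.** Put $\Delta^l=Y^l-Y^{l+1}$ and $\Psi_l=\Pi_m[\Delta^l_i\Delta^l_j]$. By orthogonality of the projections, the integrand equals $\sum_{l<m}\Psi_l$.

The drift of $\Delta^l$ is $-\lambda_l\Delta^l$, and the noises of types $i$ and $j$ are orthogonal. Hence
$$d\Psi_l=-2\lambda_l\Psi_l\,dt+d\mathcal M_l,\qquad d\mathcal M_l=N^{-m}\sum_{\xi\in\Lambda}\big(\Delta^l_{\xi,j}\,dM^0_{\xi,i}+\Delta^l_{\xi,i}\,dM^0_{\xi,j}\big).\tag{7.1}$$
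At fixed times, $\||\Delta^l|^2\|_p\le4w_l$, and so $\|\Psi_l\|_p\le4w_l$.

Over the time interval of an $l$-cell $\mathcal C$, the bracket of $\Delta^l$ has $L^p$ norm at most $Cq_l$, by (5.5). Burkholder's inequality gives $\|\sup_{\mathcal C}|\Delta^l|^2\|_p\le C(w_l+q_l)$. Therefore $a_{\mathcal C}=h_{\mathcal C}^{1/2}\sup_{\mathcal C}|\Delta^l|$ satisfies
$$\|a_{\mathcal C}\|_p\le C(w_l+q_l).$$

The bracket of $\mathcal M_l$ over $J$ is at most $CN^{2(l-m)}\sum a_{\mathcal C}^2$. The sum runs over the $l$-cells in $\Lambda\times J$, of which there are at most $TN^{2(m-l)}$. Since $(\sum a_{\mathcal C}^2)^{p/2}\le\sum a_{\mathcal C}^p$, the increment of $\mathcal M_l$ over $J$ has $L^p$ norm at most
$$CN^{(m-l)(2/p-1)}(w_l+q_l).$$
Integrate (7.1) over $J$, multiply by $N^{-m}/(2\lambda_l)\le CN^{l-m}$, and sum over $l$. $\square$

**Lemma 7.2.** *One can choose $A$, $p$ and $N_0$ so that $w_l+q_l\le C4^{k-l}$ for all $N\ge N_0$ and $0\le l\le k$.*

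**Proof.** By (5.2) and the Cauchy–Schwarz inequality,
$$(p^l_t)^2\le2\sum_{m\ge l}2^{m-l}e^{-2\lambda_mt}N^{-2m}1_{\Lambda_m}.$$
Splitting into cells shows that, for $t\le TN^k$,
$$\Big\|N^{-m}\int_0^te^{-2\lambda_m(t-s)}\,\Pi_m[h(X(s))]\,ds\Big\|_p\le\begin{cases}Cq_m,&m\le k,\\TN^{k-m}q_k,&m>k.\end{cases}$$
Let $q=\max_{l\le k}4^{l-k}q_l$. For $N\ge4$, Lemma 5.1 gives
$$w_l\le W(\theta)+C_1\sum_{m=l}^k2^{m-l}q_m\le4^{k-l}\big(W(\theta)+2C_1q\big),\tag{7.2}$$
where $C_1\ge1$ does not depend on $A$ or $p$. Take $A=4C_1$ and $p=p(A)$.

The linear terms of $h$ commute with averaging, and $h\le W/A$. So Lemma 7.1 gives
$$q_m\le w_m/A+C\sum_{l<m}N^{-\alpha(m-l)}(w_l+q_l),\qquad 0\le m\le k.$$
Let $\eta_N=\sum_{n\ge1}(4N^{-\alpha})^n$, which tends to zero as $N\to\infty$. Multiplying by $4^{m-k}$ and using (7.2), we find
$$q\le W(\theta)/A+q/2+C\eta_N\big(W(\theta)+q\big).$$
For large $N$ this bounds $q$, and (7.2) then bounds $w_l$. $\square$

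**Lemma 7.3.** *As $k\to\infty$, uniformly in $N$,*
$$N^{-2k}\sum_{\xi\in\Lambda_k}\int_0^{TN^k}\mathbb E\,|g-g^*|(X_\xi(s))\,ds\to0.$$

**Proof.** Fix $i$ and $r$, and let $a(\xi,s)=\big(\mathbb E[1\wedge g_i(X_\xi(s))]-\theta_i/r\big)^+$. Apply Itô's formula to $e^{-U_i}$, where $U$ is the martingale (5.3) with $l=0$ ending at $X_\eta(t)$. Since $\mathbb P(U_{s,i}>r)\le\theta_i/r$, we get
$$\int_0^t\sum_\xi p^0_{t-s}(\xi-\eta)^2a(\xi,s)\,ds\le e^r.$$
Sum over $\eta\in\Lambda_k$ and integrate over $t\le(T+1)N^k$. This yields
$$G_k\sum_{\xi\in\Lambda_k}\int_0^{TN^k}a(\xi,s)\,ds\le e^r(T+1)N^{2k},\qquad G_k=\int_0^{N^k}\sum_{\xi\in\Lambda_k}p_u^0(\xi)^2\,du.$$
The functions $(\Pi_m-\Pi_{m+1})\delta_0$, $m<k$, are orthogonal and supported in $\Lambda_k$. By (5.1) and Bessel's inequality,
$$G_k\ge\sum_{m<k}\tfrac12N^{-m}\int_0^{N^m}e^{-2\lambda_mu}\,du\ge k/C.$$
Hence the space-time average of $\mathbb E[1\wedge g_i(X)]$ is at most $\theta_i/r+Ce^r/k$. Now use (6.1) and $\mathbb E\,h(X_\xi(s))=h(\theta)$. $\square$

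**Proof of Theorem 1.6.** Let $Z(v)=Y_0^k(N^kv)$ for $v\le T$. By (5.2) and (5.3), $\mathbb E|Y^{k+1}_0(t)-\theta|^2\le C/N$ for $t\le TN^k$. All block averages have mean $\theta$. So (5.5) gives
$$Z(v)=\theta+\int_0^vc(\theta-Z(u))\,du+M(v)+\mathcal R(v),$$
where $\sup_{v\le T}|\mathcal R(v)|\to0$ in $L^1$. The components of $M$ are orthogonal martingales, with
$$\langle M_i\rangle_v=2N^{-k}\int_0^{vN^k}\Pi_k[g_i(X(s))](0)\,ds.$$

By Lemma 7.3, we may replace $g$ by $g^*$ in this integral with an error tending to zero in $L^1$. If $v\in N^{-1}\mathbb Z$, Lemmas 7.1 and 7.2 then replace $\Pi_k[g^*(X)]$ by $g^*(Y^k)$ with an error at most $C\eta_N$ in $L^p$. Rounding a general $v$ costs at most $C(q_{k-1}+w_k)/N$. Thus, for each $v$,
$$\langle M_i\rangle_v-2\int_0^vg_i^*(Z(u))\,du\to0\quad\text{in }L^1.\tag{7.3}$$

Since $w_k\le C$, the integrals of $Z$ and of $g^*(Z)$ are tight in $C[0,T]$. Both terms in (7.3) are nondecreasing in $v$, so the convergence is uniform on $[0,T]$ in probability. Hence the brackets are tight, and so are $M$ and $Z$. In any limit, the $M_i$ are orthogonal continuous local martingales with brackets $2\int g_i^*(Z)\,du$. This is (1.1) with diffusion function $g^*$.

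If $g^*\in\mathcal H$, uniqueness is Proposition 2.3(d). If $d=2$ and neither component of $g^*$ vanishes identically, then $g^*$ satisfies Hypothesis 1.1 for some choice of $R$, and the same proposition applies. In the remaining cases one coordinate is constant, and the other is constant or a Feller diffusion with immigration. $\square$

Kliem's theorem [K] gives uniqueness of the limit in further cases, in which a type has several catalysts.

## 8. A Remark on Three or More Types

When $d\ge3$, the networks (1.2) are not the only fixed points in $\mathcal H$, so Theorem 1.5 needs some condition at infinity. The example below uses the invariance of harmonic functions under isotropic renormalization, as in [HS].

Let $H$ be a bounded, strictly positive, continuous function on $\mathbb R_+^2$ which is harmonic in the interior. One example is $H=2+\operatorname{Re}(1+x_1+\mathrm ix_2)^{-1}$. Put
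$$g_1=g_2=x_1x_2,\qquad g_3=x_3H(x_1,x_2).$$
Then $g\in\mathcal H$. Let $\theta$ be interior and let $Z$ be the stationary solution of (1.1). The process
$$U_t=\theta+e^{ct}(Z_t-\theta),\qquad t\le0,$$
is an $L^2$ martingale from $\theta$ to $Z_0$, and it lies in the open orthant for $t<0$. Its components are orthogonal, and the first two have equal brackets. By Itô's formula, $g(U)$ is a martingale, so $\Gamma^{c,g}_\theta(g)=g(\theta)$. By continuity, $F_cg=g$ for every $c>0$. If $H$ is not constant, this fixed point is not of the form (1.2), and (1.4) fails as $x_3\to\infty$ with $(x_1,x_2)$ fixed.
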